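# Large time convergence for weakly coupled Hamilton–Jacobi systems by time dilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Camilli, Ley, Loreti and Nguyen on the large time convergence of weakly coupled Hamilton–Jacobi systems of eikonal type. If a bounded solution is run slightly faster and composed with a slightly convex quadratic, it is a subsolution up to a small explicit error. The comparison principle for the Cauchy problem then gives $\partial_tu_i\le C/\sqrt t$, and convergence follows. The proof uses no ergodic problem, no stationary comparison theorem and no Perron–Frobenius theory.

## 1. Introduction

### The theorem

On the torus $\mathbb T^N=\mathbb R^N/\mathbb Z^N$, consider the system

$$
\partial_tu_i+H_i(x,\nabla u_i)+(D(x)u)_i=0\quad\text{in }\mathbb T^N\times(0,\infty),\qquad i=1,\dots,m, \tag{E}
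$$

and its stationary version

$$
H_i(x,\nabla u_i)+(D(x)u)_i=0\quad\text{in }\mathbb T^N,\qquad i=1,\dots,m. \tag{S}
$$

The standing hypotheses are those of [CLLN].

**(H1)** $H_i(x,p)=F_i(x,p)-f_i(x)$, where $F_i$ and $f_i$ are continuous, $F_i$ is convex and coercive in $p$, $F_i(x,p)\ge F_i(x,0)=0$, and $f_i\ge0$.

**(H2)** The matrix $D(x)=(d_{ij}(x))$ is continuous, $d_{ij}\le0$ for $i\ne j$, and $\sigma_i:=\sum_jd_{ij}\ge0$.

Put

$$
d=\max_{i,x}d_{ii}(x),\qquad \mathcal A=\{x:\ f_i(x)=\sigma_i(x)=0\text{ for all }i\}.
$$

The matrix $D(x)$ is *irreducible* if for every nonempty proper subset $I\subset\{1,\dots,m\}$ there are $i\in I$ and $j\notin I$ with $d_{ij}(x)\ne0$. Solutions, subsolutions and supersolutions are understood in the viscosity sense and are continuous, up to $t=0$ in the case of (E).

**Theorem A** (Camilli–Ley–Loreti–Nguyen [CLLN, Theorem 5.4]). *Assume (H1) and (H2), that $D(x)$ is irreducible for every $x$, and that $\mathcal A\neq\emptyset$. Let $u$ be the solution of (E) with initial datum $u_0\in C(\mathbb T^N;\mathbb R^m)$. Then $u(\cdot,t)$ converges uniformly, as $t\to\infty$, to a solution $u_\infty$ of (S). Moreover, $(u_\infty)_i=(u_\infty)_j$ on $\mathcal A$ for all $i,j$.*

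### Previous proofs

The scalar theorem is due to Namah and Roquejoffre [NR]. The proof in [CLLN] follows their plan and has three main parts.

1. The ergodic problem is solved by a vanishing discount argument, which gives bounds on $u$.
2. Convergence is proved on $\mathcal A$. This uses a continuous Perron–Frobenius eigenvector of $D(x)^T$, two averaging arguments, and the spectrum of $D(x)$.
3. A comparison theorem for (S) with data on $\mathcal A$ is proved and applied to the half-relaxed limits.

The simplest earlier argument I know is the independent one of Mitake and Tran [MT1], for two equations with constant coupling. They also sketch the case of $m$ equations with a constant matrix whose row and column sums vanish, where irreducibility can be dropped. They simplify part 2 by ordering the components, and keep parts 1 and 3. Davini and Zavidovique [DZ] later developed a general theory of the uniqueness sets that appear in part 3.

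A second route is the asymptotic monotonicity method of Barles and Souganidis [BS], simplified for scalar equations by Barles, Ishii and Mitake [BIM]. It derives differential inequalities for auxiliary suprema of differences of the solution at two times. Nguyen [N] extended this method to systems, including eikonal ones, for a class of constant irreducible couplings. The dynamical method [MT2] and the nonlinear adjoint method [CGMT] require strict or uniform convexity, so they exclude $F_i(x,p)=|p|$. None of these other convergence theorems contains Theorem A.

### What is new

We deduce Theorem A from the following result, which involves neither $\mathcal A$ nor irreducibility.

**Theorem B.** *Assume (H1) and (H2). Let $u$ be a solution of (E) with $|u_i|\le R$ for all $i$, where $R>0$. Then*

$$
u_i(x,t+h)-u_i(x,t)\le(8+d)\,R\,\frac h{\sqrt t}\qquad\text{for all } i,\ x,\ t\ge1,\ h\ge0, \tag{1}
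$$

*and $u(\cdot,t)$ converges uniformly, as $t\to\infty$, to a solution of (S).*

To my knowledge, estimate (1) and the resulting proof of Theorem A are new. One explicit subsolution replaces both parts 2 and 3 above, and an explicit barrier replaces part 1. There is no reduction to Lipschitz data, and variables are doubled only in the standard comparison principle for (E).

Comparing a solution with its time dilations goes back to Bénilan and Crandall [BC], for homogeneous evolution equations; see also [CP]. The additional step here is a quadratic change of unknown that absorbs the error caused by the coupling. The favourable term it produces is the usual *carré du champ* of a Markov generator, and a related integral estimate appears in [CGMT]. The passage from asymptotic monotonicity to convergence is a variant of the one in [BS]. The distance barrier of Section 4 is standard and also appears in [CLLN].

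### Notation and two basic facts

Inequalities between vectors are componentwise, and a scalar $c$ is identified with $(c,\dots,c)$. We write $u(t)=u(\cdot,t)$ and $\|g\|=\max_{i,x}|g_i(x)|$. Functions on $\mathbb T^N$ are identified with periodic functions on $\mathbb R^N$.

Coercivity in (H1) is automatically uniform in $x$. Indeed, for each $L$ the open sets $\{(x,e):F_i(x,re)>L\}$ increase with $r$ and cover the compact set $\mathbb T^N\times S^{N-1}$.

The first basic fact is the identity

$$
(Dz)_i=\sigma_iz_i+\sum_{j\ne i}|d_{ij}|\,(z_i-z_j),\qquad z\in\mathbb R^m. \tag{2}
$$

The weights $\sigma_i$ and $|d_{ij}|$ in (2) are nonnegative, and their sum is $d_{ii}\le d$.

The second is the comparison principle for the Cauchy problem (see [EL, IK, CLL]). The Appendix gives the usual proof under exactly our hypotheses.

**Comparison principle.** *Let $v$ be a subsolution and $w$ a supersolution of (E), and let $k\ge0$ be a constant. If $v(0)\le w(0)+k$, then $v\le w+k$.*

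Applied to time translates of a solution $u$, it gives

$$
\|u(t+h)-u(s+h)\|\le\|u(t)-u(s)\|\qquad(s,t,h\ge0). \tag{3}
$$

The only other fact about viscosity solutions that we use is their stability under uniform limits.

## 2. The one-sided estimate

In Sections 2 and 3, $u$ is a solution of (E) with $|u_i|\le R$.

To motivate the construction, note that if $D=0$, then $u(x,\lambda t)/\lambda$ is a subsolution for every $\lambda\ge1$. The coupling spoils this by an error of order $\lambda-1$. Replacing $r\mapsto r/\lambda$ by a convex quadratic lets us complete a square, which makes the error quadratic in $\lambda-1$.

Fix $0<\varepsilon\le\frac14$ and $1\le\lambda\le1+\varepsilon$, and put

$$
\Phi(r)=(1-2\varepsilon)\,r+\frac{\varepsilon}{2R}\,r^2,\qquad \kappa=\frac{dR(\lambda-1)^2}{2\varepsilon}.
$$

For $|r|\le R$ we have $1-3\varepsilon\le\Phi'(r)\le1-\varepsilon$, and hence

$$
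0<\Phi'(r)\le\lambda\Phi'(r)\le1,\qquad|\Phi(r)-r|\le3\varepsilon R. \tag{4}
$$

**Lemma 1.** *The function $v$ given by $v_i(x,t)=\Phi(u_i(x,\lambda t))-\kappa t$ is a subsolution of (E).*

*Proof.* Let a $C^1$ function $\varphi$ touch $v_i$ from above at $(x,t)$, with $t>0$. Put $z=u(x,\lambda t)$ and $\theta=\Phi'(z_i)$. Near $z_i$, the map $\Phi$ is an increasing diffeomorphism. So we can write locally

$$
\varphi(y,s)=\Phi(\psi(y,\lambda s))-\kappa s,
$$

where $\psi$ is $C^1$ and touches $u_i$ from above at $(x,\lambda t)$. At the contact points,

$$
\partial_t\varphi=\lambda\theta\,\partial_t\psi-\kappa,\qquad\nabla\varphi=\theta\,\nabla\psi. \tag{5}
$$

*The Hamiltonian.* Since $0<\theta\le\lambda\theta\le1$, (H1) gives

$$
H_i(x,\theta p)\le\theta F_i(x,p)-f_i(x)\le\lambda\theta\,H_i(x,p). \tag{6}
$$

*The coupling.* For every $b\in\mathbb R$, expanding $\Phi$ at $z_i$ and completing the square gives

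$$
\Phi(z_i)-\Phi(b)-\lambda\theta(z_i-b)
=-(\lambda-1)\theta(z_i-b)-\frac{\varepsilon}{2R}(z_i-b)^2
\le\frac{R(\lambda-1)^2}{2\varepsilon}.
$$

Take $b=0$ with weight $\sigma_i$, take $b=z_j$ with weight $|d_{ij}|$ for each $j\ne i$, and add. Since $\Phi(0)=0$, identity (2) gives $(D\Phi(z))_i\le\lambda\theta(Dz)_i+\kappa$, where $\Phi$ acts componentwise. Therefore

$$
(Dv)_i=(D\Phi(z))_i-\kappa t\,\sigma_i\le\lambda\theta\,(Dz)_i+\kappa. \tag{7}
$$

Combining (5), (6) and (7), we obtain

$$
\partial_t\varphi+H_i(x,\nabla\varphi)+(Dv)_i\le\lambda\theta\,\big[\partial_t\psi+H_i(x,\nabla\psi)+(Dz)_i\big]\le0.\qquad\blacksquare
$$

**Proof of (1).** By (4), $v(0)\le u(0)+3\varepsilon R$. Comparison gives $v\le u+3\varepsilon R$, and using (4) again,

$$
u(\lambda t)\le u(t)+6\varepsilon R+\kappa t. \tag{8}
$$

Given $t\ge1$ and $h>0$, choose $\varepsilon=h/\sqrt t$ and $\lambda=1+h/t\le1+\varepsilon$. If $\varepsilon\le\frac14$, then (8) applies with $\kappa t=dR\varepsilon/2$, and

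$$
u(t+h)-u(t)\le(6+d/2)R\varepsilon .
$$

If $\varepsilon>\frac14$, then $u(t+h)-u(t)\le2R\le8R\varepsilon$. In both cases (1) holds. $\blacksquare$

## 3. Convergence of bounded solutions

Compactness of the orbit follows from coercivity in the usual way.

**Lemma 2.** *The family $\{u(t):t\ge1\}$ is equicontinuous on $\mathbb T^N$.*

*Proof.* Let $\eta>0$. By (3) and continuity at $t=0$, there is $\tau\in(0,1)$ such that $\|u(s)-u(t)\|\le\eta$ whenever $|s-t|\le\tau$. Choose $K>0$ such that $H_i(y,p)>4R/\tau+2dR$ for all $i$, all $y$, and $|p|=K$.

Fix $i$, $x$ and $t\ge1$, and let $(y,s)\in\mathbb R^N\times[0,\infty)$ maximize

$$
u_i(y,s)-K|y-x|-2R\,(s-t)^2/\tau^2 .
$$

Comparing with the value at $(x,t)$ gives $|s-t|\le\tau$, so $s>0$. If $y\ne x$, the subsolution inequality and (2) give $H_i(y,p)\le4R/\tau+2dR$ for some $p$ with $|p|=K$, which is impossible. Hence $y=x$, and for every $x'$,

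$$
u_i(x',t)-K|x'-x|\le u_i(x,s)\le u_i(x,t)+\eta .
$$

Since $K$ does not depend on $i$, $x$ or $t$, the lemma follows. $\blacksquare$

**End of the proof of Theorem B.** By Lemma 2 and the Arzelà–Ascoli theorem, $u(t)$ converges uniformly provided it has only one uniform limit point as $t\to\infty$.

Let $g$ and $\tilde g$ be two limit points, with $u(t_n)\to g$ and $t_n\to\infty$. For $s,h\ge0$, (3) and (1) give

$$
u(s+h)\le u(t_n+h)+\|u(s)-u(t_n)\|\le u(t_n)+\frac{(8+d)Rh}{\sqrt{t_n}}+\|u(s)-u(t_n)\|.
$$

Letting $n\to\infty$, we get

$$
u(s+h)\le g+\|u(s)-g\|\qquad\text{for all }s,h\ge0 .
$$

Since $h$ is arbitrary, $\tilde g\le g+\|u(s)-g\|$. Taking $s=t_n\to\infty$ gives $\tilde g\le g$, and by symmetry $\tilde g=g$.

Thus $u(t)\to u_\infty:=g$ uniformly. The solutions $u(\cdot,\cdot+n)$ converge uniformly to the time-independent function $u_\infty$. By stability, $u_\infty$ solves (E), and therefore (S). $\blacksquare$

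## 4. Proof of Theorem A

**Convergence.** By Theorem B, it suffices to show that $u$ is bounded. Fix $a\in\mathcal A$, and choose $K>0$ such that $H_i(x,p)\ge0$ for all $i$, all $x$, and $|p|\ge K$.

The constant $-\|u_0\|$ is a subsolution, because $H_i(x,0)\le0$ and $\sigma_i\ge0$.

The function $w(x)=\|u_0\|+K\operatorname{dist}(x,a)$, taken in every component, is a supersolution. To see this, let $\varphi$ touch $w$ from below at $(x,t)$. Then $\partial_t\varphi=0$ and $(Dw)_i=\sigma_iw\ge0$, so it remains to check that $H_i(x,\nabla\varphi)\ge0$. If $x=a$, this holds because $f_i(a)=0$. If $x\ne a$, then $w$ decreases at rate $K$ along a shortest segment from $x$ to $a$. Hence $|\nabla\varphi|\ge K$, and the choice of $K$ applies.

By comparison, $-\|u_0\|\le u\le w$. So $u$ is bounded and converges uniformly to a solution $g=u_\infty$ of (S).

**Equality of the components on $\mathcal A$.** Fix any $a\in\mathcal A$. Let $I$ be the set of indices $i$ for which $g_i(a)$ is largest, and let $i\in I$.

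Let $x_n$ maximize $g_i(x)-n|x-a|^2$ over $\mathbb R^N$, so that $x_n\to a$. Since $F_i\ge0$, the subsolution inequality gives $(D(x_n)g(x_n))_i\le f_i(x_n)$. Passing to the limit and using (2), we get

$$
\sum_{j\ne i}|d_{ij}(a)|\,\big(g_i(a)-g_j(a)\big)\le0 .
$$

Every term is nonnegative, so $d_{ij}(a)=0$ for all $j\notin I$. This holds for every $i\in I$, so irreducibility forces $I=\{1,\dots,m\}$. $\blacksquare$

**Remark.** The proof of convergence used only (H1), (H2) and a common zero of the $f_i$. Irreducibility and the vanishing of the row sums were needed only for the last assertion, and only at the point considered. Convexity was used only through the inequality $F_i(x,\theta p)\le\theta F_i(x,p)$ for $0\le\theta\le1$.

## Appendix. Proof of the comparison principle

Since $\sigma_i\ge0$, the function $v-k$ is a subsolution, so we may assume $k=0$. Suppose that $v_{i_0}>w_{i_0}$ at some point $(x_0,t_0)$. Choose $T>t_0$ and $\delta>0$ with $(v_{i_0}-w_{i_0})(x_0,t_0)>\delta/(T-t_0)$. For $0<\beta\le\alpha$, maximize

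$$
v_i(x,t)-w_i(y,s)-\frac{|x-y|^2}{2\beta}-\frac{(t-s)^2}{2\alpha}-\frac{\delta}{T-t}
$$

over all $i$, all $x,y\in\mathbb R^N$, $t\in[0,T)$ and $s\in[0,T]$. By periodicity the maximum is attained, and it is positive. Thus, at a maximum point,

$$
v_i(x,t)-w_i(y,s)>\frac\delta T,\qquad |x-y|^2\le C\beta,\qquad|t-s|^2\le C\alpha,\qquad T-t\ge\frac\delta C,
$$

with $C$ independent of $\alpha$ and $\beta$. Since $v(0)\le w(0)$ and $v,w$ are uniformly continuous on $\mathbb T^N\times[0,T]$, we can fix $\alpha$ so small that these inequalities force $t,s\in(0,T)$ for all $\beta\le\alpha$.

With $p=(x-y)/\beta$ and $q=(t-s)/\alpha$, the viscosity inequalities give

$$
\frac{\delta}{T^2}+q+H_i(x,p)+\big(D(x)v(x,t)\big)_i\le0\le q+H_i(y,p)+\big(D(y)w(y,s)\big)_i .
$$

Since $|q|\le T/\alpha$, the first inequality and coercivity bound $p$ independently of $\beta$.

The vector $z=v(x,t)-w(y,s)$ satisfies $z_i=\max_jz_j>0$, so $(D(x)z)_i\ge0$ by (2). Hence

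$$
\frac{\delta}{T^2}\le H_i(y,p)-H_i(x,p)+\big((D(y)-D(x))\,w(y,s)\big)_i .
$$

As $\beta\to0$, we have $|x-y|\to0$ with $p$ bounded, so the right-hand side tends to $0$. This is a contradiction. $\blacksquare$
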